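# Random contractions by a single halving

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorem of Hashorva, Pakes and Tang on the tail of a product $RS_1\cdots S_n$, where $R$ is in the Gumbel or Weibull max-domain of attraction and the $S_i$ are bounded. The proof covers all three parts of the theorem, including subexponentiality, and works directly from the limit relations in the hypotheses. The main difficulty is to discard large values of $R$. We do this by halving the logarithmic overshoot once, which bounds their contribution by a small fraction of the probability being computed.

## 1. The theorem

Let $R\ge0$ and $S_1,\dots,S_n\in(0,1]$ be independent, with distribution functions $F,G_1,\dots,G_n$. Write $\bar F=1-F$ and $\bar G_i=1-G_i$, and let $r_F\in(0,\infty]$ be the upper endpoint of $F$. Put
$$S=S_1\cdots S_n,\qquad X=RS,\qquad \bar H(u)=P(X>u).$$

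A positive function $f$ *has index* $\beta$ if $f(hx)/f(h)\to x^\beta$ as $h\downarrow0$, for every $x>0$. We write $F\in\mathrm{MDA}(\Lambda,w)$ if $w$ is positive, $uw(u)\to\infty$ as $u\uparrow r_F$, and
$$\lim_{u\uparrow r_F}\frac{\bar F(u+x/w(u))}{\bar F(u)}=e^{-x}\qquad\text{for all }x\in\mathbb R. \tag{1}$$

**Theorem** (Hashorva, Pakes and Tang [11, Theorem 3.1]). *Suppose that $h\mapsto\bar G_i(1-h)$ has index $\alpha_i\in[0,\infty)$ for each $i$, and put $\alpha=\alpha_1+\dots+\alpha_n$.*

**(a)** *If $F\in\mathrm{MDA}(\Lambda,w)$, then as $u\uparrow r_F$,*
$$\bar H(u)\sim\bar F(u)\prod_{i=1}^n\Gamma(1+\alpha_i)\,\bar G_i\Big(1-\frac1{uw(u)}\Big).$$

**(a1)** *Suppose in addition that $r_F=\infty$, that $w(u)\to0$, and that for some $\lambda>0$*
$$\int_{\lambda/w(u)}^{u-\lambda/w(u)}\bar F(u-y)\,dF(y)=o(\bar F(u)). \tag{2}$$
*Then $X$ is subexponential: $P(X+X'>u)\sim2\bar H(u)$, where $X'$ is an independent copy of $X$.*

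**(b)** *If $r_F=1$ and $h\mapsto\bar F(1-h)$ has index $\gamma\in[0,\infty)$ (the Weibull case), then as $u\uparrow1$,*
$$\bar H(u)\sim\frac{\Gamma(1+\gamma)}{\Gamma(1+\gamma+\alpha)}\,\bar F(u)\prod_{i=1}^n\Gamma(1+\alpha_i)\,\bar G_i(u).$$

## 2. Earlier proofs and what is new

Berman [2] proved (a) when $n=1$ and $S^2$ has a beta law. One-factor versions under density assumptions are due to Hashorva [9], Fougères and Soulier [8], and Barbe and Seifert [1]. Hashorva [10] gives a bivariate extension. It is noted in [11] that (a) can be deduced from [9] and a lemma of Tang and Tsitsiashvili [13].

The simplest proof in full generality known to me is the direct one in [11, Section 5]. For one factor, it conditions on $R>u$, so that the rescaled overshoot is asymptotically exponential. One must then integrate an unbounded function of the overshoot, and this takes two further results.

- Potter's bounds [3, Theorem 1.5.6] dominate that function by a power.
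- That power of the overshoot is uniformly integrable. For this, [11] appeals to Pickands' moment convergence theorem [12]. One can instead use the bound of Davis and Resnick [6, Proposition 1.1], which rests on the representation theorem for the Gumbel domain.

Several factors are handled by induction, using the self-neglecting property of $w$ to keep each partial product in the Gumbel domain. Part (b) has a separate argument and a second induction; it also follows from Karamata's Tauberian theorem. Part (a1) is referred to [11, Lemma 2.2], which shows that (2) is equivalent to subexponentiality of $R$. The passage from $R$ to $X$ is covered by a theorem of Cline and Samorodnitsky [5, Corollary 2.5].

**What is new is a proof of the whole theorem that neither uses nor reproves any of these auxiliary results.**

| Task | Earlier route | This paper |
|---|---|---|
| Large overshoots | Potter's bounds, plus Pickands or Davis–Resnick | One halving, (7) and (8) |
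| Several factors in (a) | Self-neglect, closure of the Gumbel domain, induction | The limit (3) |
| Part (b) | A second argument and induction, or a Tauberian theorem | The same limit (3) |
| Part (a1) | A subexponentiality criterion and a product theorem | A split at a fixed level |

The main change is in the first row. We compare the error with the unknown $\bar H(u)$ itself rather than with its predicted asymptotic value. One then needs to compare the tails only at $x$ and $2x$. The comparison is never iterated, and no dominating function is constructed.

The only outside tools are the basic facts on convergence in distribution and Dirichlet's integral
$$\int_{x_i>0,\ \sum x_i<1}\ \prod_i\beta_ix_i^{\beta_i-1}\,dx=\frac{\prod_i\Gamma(1+\beta_i)}{\Gamma(1+\sum_i\beta_i)}\qquad(\beta_i>0).$$

Some of the devices are borrowed. The conditional limit laws appear in [11]. Separating a compact part from a remainder is standard; see [1]. In Step 4, conditioning on the larger of two factors follows [5], and discarding small factors is as in [7, Lemma 4.1].

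## 3. Proof of the theorem

### Step 1. Merging the factors, and part (b)

Put
$$T_i=-\log S_i,\qquad T=\sum_iT_i=-\log S,\qquad V_i(h)=P(T_i<h),\qquad V(h)=P(T<h).$$
Then $V_i(h)=\bar G_i(e^{-h})$. For any $\theta\in(0,1)$ and small $h$, this lies between $\bar G_i(1-\theta h)$ and $\bar G_i(1-h)$. Hence $V_i(h)\sim\bar G_i(1-h)$, and $V_i$ has index $\alpha_i$.

Condition on the event that $T_i<h$ for all $i$, which contains $\{T<h\}$. The variables $T_i/h$ remain independent. By the definition of index, as $h\downarrow0$ they converge in law to independent $B_i\in[0,1]$ with $P(B_i<x)=x^{\alpha_i}$ for $0<x\le1$. Here $B_i=0$ if $\alpha_i=0$. The sum of the $B_i$ either vanishes or has a density, so it has no atom at $1$. Dirichlet's integral, taken over the indices with $\alpha_i>0$, gives
$$\frac{V(h)}{\prod_iV_i(h)}\longrightarrow P\Big(\sum_iB_i<1\Big)=\frac{\prod_i\Gamma(1+\alpha_i)}{\Gamma(1+\alpha)}. \tag{3}$$

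For (b), apply (3) with $R$ as one more factor and $h=-\log u$. The possible value $-\log R=\infty$ does not affect the argument. **This proves (b).**

By (3), $V$ has index $\alpha$. In particular, there is a constant $C$ such that
$$V(2x)\le C\,V(x)\qquad\text{for all }x>0. \tag{4}$$
Indeed, $V(2x)/V(x)$ tends to $2^\alpha$ at zero, and is at most $1/V(x_0)$ for $x\ge x_0>0$.

### Step 2. The halving inequality

From now on assume $F\in\mathrm{MDA}(\Lambda,w)$, and let $u\uparrow r_F$. Put
$$t=t(u)=\frac1{uw(u)}\to0,\qquad q_u(x)=\frac{\bar F(ue^x)}{\bar F(u)}.$$
Since $ue^{tx}=u+(x+o(1))/w(u)$ and $\bar F$ is monotone, (1) gives
$$q_u(tx)\to e^{-x}\qquad\text{for all }x\in\mathbb R. \tag{5}$$

On $x\ge0$, both $q_u(tx)$ and $1/q_u(-tx)$ are nonincreasing, take values in $[0,1]$, and tend to $e^{-x}$. Such convergence is automatically uniform: following Pólya, compare at the $N$ points where $e^{-x}=1/N,2/N,\dots,1$. The difference of the two functions therefore tends to zero uniformly, a statement from which the scale $t$ drops out:
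$$\delta(u):=\sup_{x\ge0}\Big|q_u(x)-\frac1{q_u(-x)}\Big|\longrightarrow0. \tag{6}$$

Let $x\ge0$, and apply (6) at the geometric midpoint $v=ue^x$ of $u$ and $ue^{2x}$. If $v<r_F$, then
$$\frac{q_u(2x)}{q_u(x)}=q_v(x)\le\frac1{q_v(-x)}+\delta(v)=q_u(x)+\delta(v).$$
If $v\ge r_F$, then $q_u(2x)=q_u(x)=0$. Since $\sup_{u\le v<r_F}\delta(v)\to0$, we obtain
$$q_u(2x)\le\big(q_u(x)+o(1)\big)\,q_u(x)\qquad\text{uniformly in }x\ge0. \tag{7}$$

### Step 3. Part (a)

Let $Z=\log(R/u)$. It is independent of $T$, and
$$P(Z>x)=\bar F(u)\,q_u(x),\qquad \bar H(u)=P(T<Z)=\bar F(u)\,E\,q_u(T).$$

*Large overshoots.* Fix $K>0$ and put $Y=\max(T,Kt/2)$. Replacing $Z$ by $Z/2$ costs at most the factor $C$ by (4), and gains a small factor by (7):
$$
\begin{aligned}
P(T<Z,\ Z>Kt)&=E[V(Z);\,Z>Kt]\\
&\le C\,E[V(Z/2);\,Z>Kt]\\
&=C\,P(Z>2Y)\\
&\le C\big(e^{-K/2}+o(1)\big)P(Z>Y)\\
&\le C\big(e^{-K/2}+o(1)\big)\bar H(u).
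\end{aligned}\tag{8}
$$
The fourth line is (7), applied conditionally on $Y$, together with $q_u(Y)\le q_u(Kt/2)\to e^{-K/2}$. The last line uses $Y\ge T$.

*Bounded overshoots.* Condition on $\{T<Kt,\ Z>0\}$, which contains $\{T<Z\le Kt\}$. Since $V$ has index $\alpha$ and (5) holds, $(T/t,Z/t)$ converges in law to $(KB,W)$. Here $B$ and $W$ are independent, $P(B<x)=x^\alpha$ for $0<x\le1$, and $W$ is standard exponential. As $W$ has a density, the boundary events $W=KB$ and $W=K$ are null. Thus
$$\frac{P(T<Z\le Kt)}{\bar F(u)V(Kt)}\longrightarrow P(KB<W\le K)=\int_0^K(x/K)^\alpha e^{-x}\,dx.$$
Using $V(Kt)\sim K^\alpha V(t)$, we get
$$P(T<Z\le Kt)\sim\bar F(u)V(t)\int_0^Kx^\alpha e^{-x}\,dx.$$

By (8), the left side lies between $(1-Ce^{-K/2}-o(1))\bar H(u)$ and $\bar H(u)$. Letting $u\uparrow r_F$ and then $K\to\infty$ yields
$$\bar H(u)\sim\Gamma(1+\alpha)\,V(t)\,\bar F(u).$$
Now substitute (3) and $V_i(t)\sim\bar G_i(1-t)$. **This proves (a).**

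### Step 4. Part (a1)

Fix $m>0$. Let $(R',S')$ be an independent copy of $(R,S)$, and put $X'=R'S'$. We split the event $\{X+X'>u\}$ according to whether $\min(R,R')\le m$.

*The case $\min(R,R')\le m$.* One of $X,X'$ must exceed $u-m$, so this case has probability at most $2\bar H(u-m)$. We check that this is asymptotic to $2\bar H(u)$.

Since $w\to0$, (1) and monotonicity give $\bar F(y+2m)\sim\bar F(y)$ as $y\to\infty$. As $u/S\ge u$,
$$\bar H(u)\ge\bar H(u+m)\ge E\big[\bar F(u/S+2m);\,S\ge\tfrac12\big]\sim P\big(X>u,\ S\ge\tfrac12\big)\sim\bar H(u).$$
The last step follows from (8): the conditions $X>u$ and $S<\frac12$ force $Z>\log2$, and $\log 2>Kt$ eventually for every $K$. Hence $\bar H(u-m)\sim\bar H(u)$.

*The case $\min(R,R')>m$.* Put $b=\lambda/w(u)$. By (2),
$$P(R+R'>u,\ b<R'<u-b)=o(\bar F(u)).$$
If $R+R'>u$ and $R'\notin(b,u-b)$, then $\max(R,R')>u-2b$. So by (1), for all large $u$,
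$$
\begin{aligned}
P\big(R+R'>u,\ \min(R,R')>m\big)&\le2\bar F(m)\bar F(u-2b)+o(\bar F(u))\\
&\le3e^{2\lambda}\bar F(m)\bar F(u).
\end{aligned}\tag{9}
$$
Let $M=\max(S,S')$, so that $X+X'\le M(R+R')$. Condition on $M$ and apply (9) at the level $u/M\ge u$. Since
$$E\bar F(u/M)\le E\bar F(u/S)+E\bar F(u/S')=2\bar H(u),$$
this case has probability at most $6e^{2\lambda}\bar F(m)\bar H(u)$.

Adding the two cases gives
$$\limsup_{u\to\infty}\frac{P(X+X'>u)}{\bar H(u)}\le2+6e^{2\lambda}\bar F(m),$$
and the right side tends to $2$ as $m\to\infty$. Conversely,
$$P(X+X'>u)\ge P(\max(X,X')>u)=2\bar H(u)-\bar H(u)^2.$$
**This proves (a1)** and completes the proof of the theorem. ∎

## 4. A by-product

This section is not needed for the theorem. Estimate (8) uses nothing about $S$ except (4). It therefore gives a Gumbel analogue of Breiman's lemma [4], with an exponent depending on $u$ and no assumption of regular variation.

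**Proposition.** *Let $F\in\mathrm{MDA}(\Lambda,w)$. Let $S\in(0,1]$ be independent of $R$, and suppose that $V(x)=P(-\log S<x)$ satisfies (4). Then*
$$P(RS>u)\sim\bar F(u)\,E\big[S^{\,uw(u)}\big],\qquad u\uparrow r_F.$$

*Proof.* With $T=-\log S$, the claim is that $E\,q_u(T)\sim E\,e^{-T/t}$. By (8),
$$E[q_u(T);\,T>Kt]\le C\big(e^{-K/2}+o(1)\big)E\,q_u(T).$$
The function $e^{-x/t}=P(tW>x)$ satisfies (7) with no error term. So the calculation (8), with an independent $tW$ in place of $Z$, gives the same bound with $e^{-T/t}$ in place of $q_u(T)$. On $0\le x\le Kt$, the ratio $q_u(x)/e^{-x/t}$ tends to $1$ uniformly by Step 2. Let $u\uparrow r_F$ and then $K\to\infty$. ∎
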